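\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{F}}
\newcommand{\jf}{\mathfrak{J}}
\newcommand{\pf}{\mathfrak{P}}
\DeclareMathOperator{\di}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
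\newtheorem{prop}[thm]{Proposition}

\title[Traveling waves for the one-phase Muskat problem]{Traveling waves for the one-phase Muskat problem: a short proof of existence and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit two theorems of Nguyen and Tice on the one-phase Muskat problem in finite depth and any dimension. The first says that a small traveling bulk force and surface pressure generate a locally unique traveling wave, periodic or asymptotically flat. The second says that the small periodic waves generated by a pressure alone are exponentially stable. We prove both from the basic theory of Sobolev spaces. An orthogonal projection and a Neumann series give a formula for the flux through the free surface. This formula reduces existence to a contraction for the surface alone, and in a rescaled norm it gives the tame estimate needed for stability. The same argument extends the existence theorem to noninteger regularity.
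\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a layer of fluid that moves through a porous medium under gravity and external forcing. Let $n\ge2$, $d=n-1$ and $b>0$, and let the cross-section $\Gamma$ be $\R^d$ or $\T^d=\R^d/(2\pi\Z)^d$. We write points of $\Gamma\times\R$ as $x=(x',x_n)$ and use primes for horizontal derivatives and components. For a function $\eta$ on $\Gamma$ we set
\[
\Omega_\eta=\{-b<x_n<\eta(x')\},\qquad \Sigma_\eta=\{x_n=\eta(x')\},\qquad N=(-\nab'\eta,1).
\]
The fluid fills $\Omega_\eta$. It is driven by a bulk force $\mathfrak f$ and a surface pressure $\varphi$, both of which translate with velocity $\gamma e_1$. In the frame that moves with them, and with the physical constants set to one, the one-phase Muskat problem is
\begin{equation}\label{muskat}
\begin{cases}
v+\nab q=\mathfrak f,\quad \di v=0&\text{in }\Omega_\eta,\\
\p_t\eta-\gamma\p_1\eta=v\cdot N,\quad q=\eta+\varphi&\text{on }\Sigma_\eta,\\
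v_n=0&\text{on }\Sigma_{-b}.
\end{cases}
\end{equation}
Here $v$ is the velocity and $q$ is the pressure minus its hydrostatic part. A traveling wave is a solution of \eqref{muskat} that is independent of time.

Nguyen and Tice \cite{NT} constructed small traveling waves for \eqref{muskat}, building on the work of Leoni and Tice \cite{LT} for the Navier-Stokes equations. They also proved stability of the small periodic waves driven by a pressure. Later work has treated large periodic waves. Nguyen \cite{N} constructed them in the presence of surface tension, and Nguyen and Stevenson \cite{NS} did so without surface tension when $n=2$. Brownfield and Nguyen \cite{BN} constructed large slowly traveling waves, and proved stability in $H^s$ for integer $s$ and profiles in $W^{s+2,\infty}$. These results do not contain the two theorems of \cite{NT}, and we know of no other proof of either in its full generality. Our purpose is to give a short proof of both.

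The existence theorem is stated in the strip $\Omega=\Gamma\times(-b,0)$, whose top $\Sigma=\Gamma\times\{0\}$ we identify with $\Gamma$. For $\mathfrak f=\mathfrak f_0(x')+\mathfrak f_1(x)$ and $\varphi=\varphi_0(x')+\varphi_1(x)$, the traveling wave equations become
\begin{equation}\label{flat}
\begin{cases}
u+\cA\nab(p+\pf\eta)=\jf\cM^T(\mathfrak f_0+\mathfrak f_1\circ\ff_\eta),\quad \di u=0&\text{in }\Omega,\\
-\gamma\p_1\eta=u_n,\quad p=\varphi_0+\varphi_1\circ\ff_\eta&\text{on }\Sigma,\\
u_n=0&\text{on }\Sigma_{-b}.
\end{cases}
\end{equation}
The Poisson extension $\pf$, the flattening map $\ff_\eta$ and the coefficients $\jf,\cM,\cA$ are those of \cite{NT}, and are recalled in Section \ref{sec:flat}. The surface lies in the space $\cH^\sigma(\Gamma)$. On the torus this is $\mathring H^\sigma(\T^d)$, the subspace of $H^\sigma(\T^d)$ of functions with mean zero. On $\R^d$ it is the anisotropic space of \cite{LT}, which consists of the real tempered distributions with $\hat\eta\in L^1_{\mathrm{loc}}$ and
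\begin{equation}\label{aniso}
\norm{\eta}_{\cH^\sigma}^2=\int_{|\xi|<1}\frac{\xi_1^2+|\xi|^4}{|\xi|^2}|\hat\eta|^2\,d\xi+\int_{|\xi|\ge1}\br{\xi}^{2\sigma}|\hat\eta|^2\,d\xi<\infty .
\end{equation}
We collect the data as
\[
\df=(\varphi_0,\varphi_1,\mathfrak f_0,\mathfrak f_1)\in E^s:=H^{s+3/2}(\Gamma)\times H^{s+3}(\Gamma\times\R)\times H^{s+1}(\Omega;\R^n)\times H^{s+2}(\Gamma\times\R;\R^n),
\]
and write ${}_nH^{s+1}$ for the fields in $H^{s+1}$ with $u_n=0$ on $\Sigma_{-b}$. Finally, we set
\[
\mathfrak C=\R,\quad \kappa(\gamma)=1\quad\text{if }\Gamma=\T^d;\qquad \mathfrak C=\R\setminus\{0\},\quad \kappa(\gamma)=\min\{1,|\gamma|\}\quad\text{if }\Gamma=\R^d.
\]

\begin{thm}[Proved in Section \ref{sec:exist}]\label{thm:exist}
Let $\frac n2-1<s\in\R$. There are $\delta,\ep,C>0$, depending only on $(s,b,n)$, for which the open sets
\begin{align*}
\mathcal D^s&=\{(\gamma,\df)\in\mathfrak C\times E^s:\norm{\df}_{E^s}<\ep\kappa(\gamma)^2\},\\
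\mathcal S^s&=\{(u,p,\eta)\in{}_nH^{s+1}(\Omega;\R^n)\times H^{s+2}(\Omega)\times\cH^{s+3/2}(\Gamma):\norm{\eta}_{\cH^{s+3/2}}<\delta\}
\end{align*}
have the following properties.
\begin{enumerate}
\item $\mathfrak C\times\{0\}\subset\mathcal D^s$ and $(0,0,0)\in\mathcal S^s$.
\item If $(\gamma,\df)\in\mathcal D^s$, then \eqref{flat} has exactly one solution in $\mathcal S^s$. It satisfies
\[
\kappa(\gamma)\norm{\eta}_{\cH^{s+3/2}}\le C\norm{\df}_{E^s}.
\]
\item The solution map $\mathcal D^s\to\mathcal S^s$ is $C^1$, and hence locally Lipschitz.
\end{enumerate}
\end{thm}

We add two remarks on the statement.
\begin{enumerate}
\item The number $\delta$ may be taken as small as we wish, so this contains \cite[Theorem 1.1]{NT}. There $s$ is an integer and the two open sets are not specified.
\item The solutions are classical in the same sense as in \cite{NT}. The functions $u$, $p$, $\nab p$, $\eta$ and $\nab'\eta$ are continuous up to the boundary, Darcy's law and the boundary conditions hold pointwise, and $\di u$ vanishes in $H^s(\Omega)$. When $\Gamma=\R^d$, the surface $\eta$ tends to zero at infinity.
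\end{enumerate}

The proof in \cite{NT} inverts the linearization of the whole system \eqref{flat}. It determines the compatibility conditions of an overdetermined elliptic problem, builds function spaces that encode them, and proves a chain of four isomorphism theorems. We instead solve the constraints first. A vector field $X$ on $\Omega$ splits orthogonally as $u+\nab\theta$, where $\di u=0$, $u_n=0$ on the bottom, and $\theta=0$ on the top. If we write $\nab\theta=QX$, then Darcy's law $u+\cA\nab\theta=g$ becomes
\begin{equation}\label{LS}
X+(\cA-I)QX=g,
\end{equation}
with no side condition on $X$. A Neumann series solves \eqref{LS}, and only the kinematic condition remains. This is a scalar equation for $\eta$ with linear part $m(D)-\gamma\p_1$, where
\[
m(\xi)=|\xi|\tanh(b|\xi|).
\]
Its right side is the flux of a divergence-free field, and hence a horizontal divergence. This is exactly what is needed to divide by the symbol, so there is no compatibility condition left to check.

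We turn to stability. When $\mathfrak f=0$ and $\varphi=\varphi_0(x')$, problem \eqref{muskat} reduces to
\begin{equation}\label{dyn}
\p_t\eta=\gamma\p_1\eta-G(\eta)(\eta+\varphi_0),
\end{equation}
where $G(\eta)$ is the Dirichlet-Neumann operator of Section \ref{sec:DNform}. Perturbations are measured in
\[
Y^s=\widetilde L^\infty([0,\infty);\mathring H^s(\T^d))\cap L^2([0,\infty);\mathring H^{s+1/2}(\T^d)).
\]
The Chemin-Lerner norm of the first factor is recalled in \eqref{CL}.

\begin{thm}[Proved in Section \ref{sec:stab}]\label{thm:stab}
Let $\Gamma=\T^d$, $1+\frac d2<s\in\R$ and $c_0=\frac16\tanh b$. There are $\ep_*,r_*,\delta_*,\nu>0$, depending only on $(s,b,n)$, such that the following hold whenever $\gamma\in\R$ and $\norm{\nab'\varphi_0}_{H^{s-1/2}}<\ep_*$.
\begin{enumerate}
\item Equation \eqref{dyn} has exactly one steady solution $\eta_*\in\mathring H^s$ with $\norm{\eta_*}_{H^s}<r_*$.
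\item If $\eta_0\in\mathring H^s$ and $\norm{\eta_0-\eta_*}_{H^s}<\delta_*$, then \eqref{dyn} has exactly one solution $\eta\in\eta_*+B_{Y^s}(0,\nu)$ with $\eta(0)=\eta_0$. It is continuous in time with values in $H^s$, and
\begin{gather*}
\norm{\eta(t)-\eta_*}_{H^s}\le e^{-c_0t}\norm{\eta_0-\eta_*}_{H^s}\quad\text{for all }t\ge0,\\
\int_0^\infty\norm{\eta(t)-\eta_*}_{H^{s+1/2}}^2\,dt\le\frac1{2c_0}\norm{\eta_0-\eta_*}_{H^s}^2.
\end{gather*}
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.2]{NT}, where $\eta_*$ is likewise unique among small solutions. We keep the outline of that proof, which is a contraction followed by an energy inequality. The main work is a tame estimate for $G(\eta)-m(D)$. In \cite{NT} it comes from factoring the Laplacian into forward and backward parabolic operators, together with paraproduct estimates in Chemin-Lerner spaces. Here we sum the Neumann series for \eqref{LS} in the norm $\norm{\cdot}_{H^{s-1/2}}+\lambda\norm{\cdot}_{H^s}$. The resulting Lipschitz bound is uniform in $\lambda>0$, and a choice of $\lambda$ makes it tame.

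Several of our ingredients have precedents. When the only forcing is $\varphi_0$, a contraction for the surface equation already appears in \cite[Section 6.1]{NT}, where it rests on the estimates just described. A reduction to the surface that allows a bulk force is made in \cite{NS} by conformal mapping, for periodic waves with $n=2$. Expanding the flattened elliptic problem about the Laplacian is the method of Nicholls and Reitich \cite{NR}; see \cite{BMV} for tame estimates obtained in this way and \cite{N} for a version in H\"older spaces. The projection form \eqref{LS} is the Lippmann-Schwinger equation used in the theory of composites \cite{Milton}. The norms with a parameter are a form of Peetre's $J$-functional \cite{BL}. Our contribution is to combine these devices so that one formula proves both theorems. Apart from elementary functional analysis, including the contraction and implicit function theorems, we use without proof only the facts about Sobolev spaces listed in Appendix \ref{app:sob}.

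Throughout, hats denote the Fourier transform in $x'$, $\br\xi=(1+|\xi|^2)^{1/2}$, and $\norm{h}_{H^\sigma(\Gamma)}=\norm{\br\xi^\sigma\hat h}_{L^2}$. On the torus, integrals in $\xi$ are sums over $\Z^d$. The constants in $\ls$ and $\asymp$ depend only on $n$, $b$ and the Sobolev indices. In particular, they do not depend on $\gamma$.

\section{Reformulations of the problem}

We recall from \cite{NT} how \eqref{flat} and \eqref{dyn} arise.

\subsection{The flattened system}\label{sec:flat}

Define
\[
\pf\eta=e^{x_n|D|}\eta,\qquad \rho_\eta=(1+x_n/b)\pf\eta,\qquad \ff_\eta(x)=x+\rho_\eta(x)e_n .
\]
Suppose that $\rho_\eta\in C^1(\overline\Omega)$ and $|\nab\rho_\eta|\le\frac12$. On each vertical line, $\ff_\eta$ maps $[-b,0]$ increasingly onto $[-b,\eta(x')]$. It is therefore a bi-Lipschitz $C^1$ diffeomorphism of $\overline\Omega$ onto $\overline{\Omega_\eta}$. We put
\begin{equation}\label{coeff}
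\jf=\det\nab\ff_\eta=1+\p_n\rho_\eta,\qquad \cM=(\nab\ff_\eta)^{-T}=I-\jf^{-1}\nab\rho_\eta\otimes e_n,\qquad \cA=\jf\cM^T\cM .
\end{equation}
The chain rule reads $(\nab\chi)\circ\ff_\eta=\cM\nab(\chi\circ\ff_\eta)$. Hence, for a field $v$ on $\Omega_\eta$, the field $u=\jf\cM^T(v\circ\ff_\eta)$ satisfies
\begin{equation}\label{piola}
\int_{\Omega_\eta}v\cdot\nab\chi=\int_\Omega u\cdot\nab(\chi\circ\ff_\eta),\qquad u_n=(v\circ\ff_\eta)\cdot(-\nab'\rho_\eta,1).
\end{equation}
With $p=q\circ\ff_\eta-\pf\eta$, these identities turn the steady form of \eqref{muskat} into \eqref{flat}.

\subsection{The Dirichlet-Neumann formulation}\label{sec:DNform}

Let $\Gamma=\T^d$. Given a function $h$ on $\Gamma$, let $\psi\in H^1(\Omega_\eta)$ be the unique weak solution of
\begin{equation}\label{psi}
\Delta\psi=0\ \text{in }\Omega_\eta,\qquad \psi=h\ \text{on }\Sigma_\eta,\qquad \p_n\psi=0\ \text{on }\Sigma_{-b},
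\end{equation}
and set $G(\eta)h=N\cdot\nab\psi|_{\Sigma_\eta}$. If $\mathfrak f=0$ and $\varphi=\varphi_0$ in \eqref{muskat}, then $v=-\nab q$ and $q$ solves \eqref{psi} with $h=\eta+\varphi_0$. The kinematic condition is then \eqref{dyn}.

\section{Linear analysis in the flat strip}

In this section and the next, $r>n/2$ is a real number. In particular $r>1$.

\subsection{The projection}

Let $V=\{\theta\in H^1(\Omega):\theta|_\Sigma=0\}$. By the Poincar\'e inequality, $\nab$ is an isomorphism of $V$ onto a closed subspace of $L^2(\Omega;\R^n)$. Let $Q$ be the orthogonal projection onto this subspace, and define the bounded operator $S:L^2(\Omega;\R^n)\to V$ by $\nab SX=QX$. For $u\in H^1(\Omega;\R^n)$, the divergence theorem shows that
\begin{equation}\label{kerQ}
Qu=0\quad\Longleftrightarrow\quad \di u=0\text{ in }\Omega\ \text{ and }\ u_n=0\text{ on }\Sigma_{-b}.
\end{equation}

\begin{lem}\label{lem:Q}
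For every $\tau\ge0$, $S$ is bounded from $H^\tau(\Omega;\R^n)$ to $H^{\tau+1}(\Omega)$. Hence $Q$ is bounded on $H^\tau(\Omega;\R^n)$.
\end{lem}

\begin{proof}
By interpolation we may assume that $\tau$ is an integer. Let $X\in H^\tau$ and $\theta=SX$. Since $S$ commutes with horizontal translations, difference quotients give $\p^\mu\theta=S\p^\mu X\in H^1$ for each horizontal derivative $\p^\mu$ of order at most $\tau$. This bounds the derivatives of $\theta$ of order at most $\tau+1$ that contain $\p_n$ at most once. Since $X-\nab\theta$ is orthogonal to $\nab C_c^\infty(\Omega)$, we also have $\p_n^2\theta=\di X-\Delta'\theta$. This bounds the remaining derivatives, by induction on the number of factors $\p_n$.
\end{proof}

\subsection{The flux and the surface operator}

Let $Z^\sigma$ be the space of real $h\in H^\sigma(\Gamma)$ for which
\[
\norm{h}_{Z^\sigma}:=\norm{|\xi|^{-1}\br\xi^{\sigma+1}\hat h}_{L^2}\asymp\norm{h}_{H^\sigma}+\norm{|\xi|^{-1}\hat h}_{L^2}
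\]
is finite. On the torus we require $\hat h(0)=0$ and omit the zero mode, so that $Z^\sigma=\mathring H^\sigma$. We define the flux of a field $X\in H^r(\Omega;\R^n)$ by
\[
\Lambda X=(X-QX)_n|_\Sigma .
\]

\begin{lem}\label{lem:flux}
The operator $\Lambda:H^r(\Omega;\R^n)\to Z^{r-1/2}$ is bounded. Moreover, $\Lambda\nab\pf h=m(D)h$ for $h$ in $H^{r+1/2}(\Gamma)$ or in $\cH^{r+1/2}(\Gamma)$.
\end{lem}

\begin{proof}
Let $u=X-QX$. Lemma \ref{lem:Q} and the trace theorem give $\norm{\Lambda X}_{H^{r-1/2}}\ls\norm{X}_{H^r}$. By \eqref{kerQ},
\[
\Lambda X=\int_{-b}^0\p_nu_n\,dx_n=-\nab'\cdot\int_{-b}^0u'\,dx_n .
\]
Thus $\norm{|\xi|^{-1}\widehat{\Lambda X}}_{L^2}\ls\norm{X}_{L^2}$, and on the torus $\Lambda X$ has mean zero.

For $h\in H^{r+1/2}$ let $\psi=\frac{\cosh((x_n+b)|D|)}{\cosh(b|D|)}h\in H^2(\Omega)$. Then $\pf h-\psi\in V$, and $Q\nab\psi=0$ by \eqref{kerQ}. Hence $(I-Q)\nab\pf h=\nab\psi$, and $\Lambda\nab\pf h=\p_n\psi|_\Sigma=m(D)h$. The identity extends to $\cH^{r+1/2}$ by density, using Lemmas \ref{lem:aniso} and \ref{lem:poisson}.
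\end{proof}

\begin{lem}\label{lem:L}
For $\gamma\in\mathfrak C$, the operator $L_\gamma=m(D)-\gamma\p_1$ is an isomorphism from $\cH^{r+1/2}$ onto $Z^{r-1/2}$. Its inverse depends smoothly on $\gamma$, and
\begin{equation}\label{Lest}
\kappa(\gamma)\norm{\eta}_{\cH^{r+1/2}}+\norm{\nab'\eta}_{H^{r-1/2}}\ls\norm{L_\gamma\eta}_{Z^{r-1/2}}.
\end{equation}
\end{lem}

\begin{proof}
We have
\[
\norm{L_\gamma\eta}_{Z^{r-1/2}}^2=\int_{\xi\ne0}\omega(\xi)\br\xi^{2r+1}|\hat\eta|^2\,d\xi,\qquad \omega(\xi)=\frac{\gamma^2\xi_1^2+m(\xi)^2}{|\xi|^2}.
\]
If $|\xi|\ge1$, then $\tanh^2b\le\omega\le1+\gamma^2$. If $0<|\xi|<1$, which occurs only for $\Gamma=\R^d$, then $m(\xi)\asymp|\xi|^2$ and $\omega\asymp(\gamma^2\xi_1^2+|\xi|^4)/|\xi|^2\ge|\xi|^2$. Comparison with \eqref{aniso} gives the boundedness of $L_\gamma$ and \eqref{Lest}. Given $h\in Z^{r-1/2}$, the same comparison and Lemma \ref{lem:aniso} show that $\hat\eta=\hat h/(m-i\gamma\xi_1)$, $\xi\neq0$, defines an element of $\cH^{r+1/2}$. So $L_\gamma$ is onto. Finally, $L_\gamma$ is affine in $\gamma$, and inversion of operators is smooth.
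\end{proof}

\section{Nonlinear analysis for traveling waves}

\subsection{Darcy's law under a given surface}

\begin{prop}\label{prop:darcy}
There is an open ball $\cO\subset\cH^{r+1/2}$ about $0$, of radius at most one, on which $|\nab\rho_\eta|\le\frac12$ and the following hold.
\begin{enumerate}
\item The multiplication operators $\jf\cM^T$ and $\cA$, and the operator
\[
W=\big(I+(\cA-I)Q\big)^{-1},
\]
are smooth functions of $\eta\in\cO$ with values in $\cL(H^r(\Omega;\R^n))$. They equal $I$ at $\eta=0$.
\item For $\eta\in\cO$ and $g\in H^r(\Omega;\R^n)$, the problem
\begin{equation}\label{darcy}
u+\cA\nab\theta=g,\qquad \di u=0,\qquad u_n|_{\Sigma_{-b}}=0,\qquad \theta|_\Sigma=0
\end{equation}
has exactly one solution $(u,\theta)\in H^r\times H^{r+1}$. It satisfies
\begin{equation}\label{darcysol}
u=(I-Q)Wg,\qquad \theta=SWg,\qquad u_n|_\Sigma=\Lambda Wg.
\end{equation}
\end{enumerate}
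\end{prop}

\begin{proof}
By Lemma \ref{lem:poisson}, the linear maps $\eta\mapsto\p_j\rho_\eta$ are bounded from $\cH^{r+1/2}$ into $L^\infty(\Omega)$ and, as multiplication operators, into $\cL(H^r(\Omega))$. For small $\eta$, the inverse $\jf^{-1}=(1+\p_n\rho_\eta)^{-1}$ is therefore given by a Neumann series and is smooth in $\eta$. By \eqref{coeff}, the entries of $\jf\cM^T$ and $\cA$ are polynomials in $\nab\rho_\eta$ and $\jf^{-1}$, and both matrices equal $I$ at $\eta=0$. Since $Q$ is bounded on $H^r$, a second Neumann series defines $W$ for small $\eta$. This proves (1).

By \eqref{kerQ} and Lemma \ref{lem:Q}, the map $X\mapsto((I-Q)X,SX)$ is a bijection from $H^r$ onto the set of pairs in $H^r\times H^{r+1}$ that satisfy the last three conditions in \eqref{darcy}. Its inverse is $(u,\theta)\mapsto u+\nab\theta$. In terms of $X$, the first condition is \eqref{LS}, that is, $X=Wg$.
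\end{proof}

For $\eta\in\cO$ we set
\begin{equation}\label{R}
B(\eta)=W\cA-I,\qquad R(\eta)h=\Lambda B(\eta)\nab\pf h .
\end{equation}
Then $B(0)=0$, and Lemma \ref{lem:flux} gives
\begin{equation}\label{split}
\Lambda W\cA\nab\pf h=m(D)h+R(\eta)h .
\end{equation}

\subsection{The surface equation: proof of the existence theorem}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $r=s+1$. We abbreviate $\norm\eta=\norm\eta_{\cH^{r+1/2}}$, $\norm\df=\norm\df_{E^s}$, $Z=Z^{r-1/2}$ and $\kappa=\kappa(\gamma)\le1$.

\emph{Step 1: reduction to the surface.} Put
\[
F=\jf\cM^T(\mathfrak f_0+\mathfrak f_1\circ\ff_\eta)\in H^r(\Omega;\R^n),\qquad K=\varphi_0+(\varphi_1\circ\ff_\eta)|_\Sigma\in H^{r+1/2}(\Gamma).
\]
Both are linear in $\df$. They are $C^1$ functions of $(\df,\eta)\in E^s\times\cO$ by Proposition \ref{prop:darcy}(1), the trace theorem, and Lemma \ref{lem:comp} with $\tau=r$ and $\tau=r+1$. Apart from the condition $-\gamma\p_1\eta=u_n$, the system \eqref{flat} is \eqref{darcy} with
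\[
\theta=p-\pf K,\qquad g=F-\cA\nab\pf K-\cA\nab\pf\eta .
\]
Here $\pf K\in H^{r+1}$ and $g\in H^r$ by Lemma \ref{lem:poisson}. In view of \eqref{darcysol} and \eqref{split}, for $\eta\in\cO$ the system \eqref{flat} is equivalent to the formulas
\begin{equation}\label{up}
u=(I-Q)Wg,\qquad p=\pf K+SWg
\end{equation}
together with the scalar equation
\begin{equation}\label{scalar}
L_\gamma\eta=\cN(\df,\eta):=\cE(\df,\eta)-R(\eta)\eta,\qquad\text{where }\ \cE(\df,\eta)=\Lambda W(F-\cA\nab\pf K).
\end{equation}
The right sides of \eqref{up} are $C^1$ in $(\df,\eta)$, so it suffices to study \eqref{scalar}.

\emph{Step 2: bounds on $\cN$.} By Lemma \ref{lem:flux}, $\cE$ and $\cN$ are $C^1$ maps into $Z$. In particular $\cE$ and $D_\eta\cE$ are bounded near $(0,0)$. As they are linear in $\df$, they are $O(\norm\df)$ uniformly for small $\eta$. Moreover, $B$ is smooth with $B(0)=0$, and $\norm{\nab\pf\eta}_{H^r}\ls\norm{\nab'\eta}_{H^{r-1/2}}\ls\norm\eta$. So there are $\delta_1>0$ and $C_1\ge1$ such that $\norm\eta<\delta_1$ implies $\eta\in\cO$ and
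\begin{equation}\label{Nest}
\norm{\cN}_Z\le C_1\big(\norm\df+\norm\eta\,\norm{\nab'\eta}_{H^{r-1/2}}\big),\qquad \norm{D_\eta\cN}\le C_1\big(\norm\df+\norm\eta\big).
\end{equation}
Enlarge $C_1$ so that it also serves as the constant in \eqref{Lest}. Fix any $\delta\in(0,\delta_1)$ with $C_1^2\delta\le\frac14$, and let $\ep=\delta/(4C_1^2)$.

\emph{Step 3: solution of \eqref{scalar}.} Let $\norm\df<\ep\kappa^2$ and $T(\eta)=L_\gamma^{-1}\cN(\df,\eta)$. On the closed ball $\norm\eta\le\delta\kappa$, the bounds \eqref{Lest} and \eqref{Nest} give
\[
\norm{DT(\eta)}\le C_1^2(\ep\kappa+\delta)\le\tfrac12,\qquad \norm{T(0)}\le C_1^2\ep\kappa=\tfrac14\delta\kappa .
\]
Thus $T$ is a contraction of this ball into its interior, and has exactly one fixed point there. On the other hand, any solution of \eqref{scalar} with $\norm\eta<\delta$ satisfies
\[
\kappa\norm\eta+\norm{\nab'\eta}_{H^{r-1/2}}\le C_1^2\norm\df+\tfrac14\norm{\nab'\eta}_{H^{r-1/2}} .
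\]
Hence $\kappa\norm\eta\le C_1^2\norm\df\le\frac14\delta\kappa^2$, and $\eta$ is the fixed point just found. This proves (2).

The map $(\gamma,\df,\eta)\mapsto\eta-L_\gamma^{-1}\cN(\df,\eta)$ is $C^1$, and its derivative $I-DT$ in $\eta$ is invertible at the fixed point. The implicit function theorem gives a $C^1$ branch of solutions near each point of $\mathcal D^s$, and by uniqueness this branch is our solution. This proves (3). Item (1) is clear.
\end{proof}

\section{Analysis of the Dirichlet-Neumann remainder}

In this section and the next, $\Gamma=\T^d$ and $s>1+\frac d2$. Then $s-\frac12>\frac n2$, so the preceding results apply with $r=s-\frac12$ and with $r=s$. We first identify $R(\eta)$.

\begin{prop}\label{prop:DN}
If $\eta$ is small in $\mathring H^s$ and $h\in H^s$, then $G(\eta)h=m(D)h+R(\eta)h$.
\end{prop}

\begin{proof}
Take $r=s-\frac12$ and solve \eqref{darcy} with $g=-\cA\nab\pf h$. The function $\psi=(\theta+\pf h)\circ\ff_\eta^{-1}$ belongs to $C^1(\overline{\Omega_\eta})$ and equals $h$ on $\Sigma_\eta$. With $v=-\nab\psi$ we have $u=-\cA\nab(\theta+\pf h)=\jf\cM^T(v\circ\ff_\eta)$. Since $u$ is orthogonal to $\nab V$, the first identity in \eqref{piola} shows that $\psi$ is the weak solution of \eqref{psi}. The second gives $G(\eta)h=-u_n|_\Sigma=\Lambda W\cA\nab\pf h$. Now apply \eqref{split}.
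\end{proof}

For a given $\varphi_0$ we write $\cR(\eta)=R(\eta)(\eta+\varphi_0)$. This function has mean zero by Lemma \ref{lem:flux}. In the next estimate only the lower norms need to be small.

\begin{prop}\label{prop:tame}
There is $\alpha_0=\alpha_0(s,b,n)>0$ with the following property. Let $0<\alpha\le\alpha_0$ and $\beta>0$. Suppose that each of $\eta_1,\eta_2,\varphi_0\in\mathring H^{s+1/2}$ has $H^s$ norm at most $\alpha$ and $H^{s+1/2}$ norm at most $\beta$. Then
\begin{equation}\label{tame}
\norm{\cR(\eta_1)-\cR(\eta_2)}_{H^{s-1/2}}\ls\alpha\norm{\eta_1-\eta_2}_{H^{s+1/2}}+\beta\norm{\eta_1-\eta_2}_{H^s}.
\end{equation}
\end{prop}

\begin{proof}
Let $\lambda=\alpha/\beta$. For $X$ defined on $\Omega$ and $h$ defined on $\Gamma$, set
\[
\norm{X}_\lambda=\norm{X}_{H^{s-1/2}(\Omega)}+\lambda\norm{X}_{H^s(\Omega)},\qquad |h|_\lambda=\norm{h}_{H^s(\Gamma)}+\lambda\norm{h}_{H^{s+1/2}(\Gamma)} .
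\]
Then $|\eta_1|_\lambda,|\eta_2|_\lambda,|\varphi_0|_\lambda\le2\alpha$. By \eqref{prod2} and Lemmas \ref{lem:Q} and \ref{lem:poisson},
\[
\norm{X_1X_2}_\lambda\ls\norm{X_1}_\lambda\norm{X_2}_\lambda,\qquad \norm{QX}_\lambda\ls\norm{X}_\lambda,\qquad \norm{\nab\pf h}_\lambda+\norm{\nab\rho_h}_\lambda\ls|h|_\lambda .
\]
Here and below the constants are independent of $\lambda$.

We now follow the construction of $W$ in the operator norm $\norm\cdot_{\mathrm{op}}$ of $(H^s(\Omega),\norm\cdot_\lambda)$. Multiplication by $\p_j\rho_h$ has norm $\ls|h|_\lambda$. On operators of norm at most $\frac12$ in any Banach space, the map $U\mapsto(I+U)^{-1}$ is bounded by $2$ and has Lipschitz constant at most $4$. We apply this first with $U=\p_n\rho_\eta$. If $\alpha_0$ is small, it shows that $\jf^{-1}$, and hence $\cA$, is a bounded Lipschitz function of $\eta$ on the ball $|\eta|_\lambda\le2\alpha_0$. In particular $\norm{\cA-I}_{\mathrm{op}}\ls\alpha_0$. After decreasing $\alpha_0$ we may apply it with $U=(\cA-I)Q$, so $W$ is also bounded and Lipschitz on this ball. These inverses are the restrictions to $H^s(\Omega)$ of those in Proposition \ref{prop:darcy} with $r=s-\frac12$, since they are given by the same series. As $B(0)=0$, we conclude that
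\[
\norm{B(\eta_1)-B(\eta_2)}_{\mathrm{op}}\ls|\eta_1-\eta_2|_\lambda,\qquad \norm{B(\eta_2)}_{\mathrm{op}}\ls\alpha .
\]
By \eqref{R}, we have $\cR(\eta_1)-\cR(\eta_2)=\Lambda X$ with
\[
X=\big(B(\eta_1)-B(\eta_2)\big)\nab\pf(\eta_1+\varphi_0)+B(\eta_2)\nab\pf(\eta_1-\eta_2).
\]
Lemma \ref{lem:flux} with $r=s$ now gives $\lambda\norm{\Lambda X}_{H^{s-1/2}}\ls\norm{X}_\lambda\ls\alpha|\eta_1-\eta_2|_\lambda$. Dividing by $\lambda$ yields \eqref{tame}.
\end{proof}

\section{Stability of periodic traveling waves}\label{sec:stab}

\subsection{The linear evolution}

If $\Delta_j$, $j\ge0$, are the usual inhomogeneous dyadic blocks, then
\begin{equation}\label{CL}
\norm{f}_{\widetilde L^\infty H^s}^2=\sum_{j\ge0}2^{2js}\norm{\Delta_jf}_{L^\infty L^2}^2 .
\end{equation}
Besides the completeness of $Y^s$, we need only the inequalities
\begin{equation}\label{CLest}
\norm{f}_{L^\infty H^s}^2\ls\norm{f}_{\widetilde L^\infty H^s}^2\ls\sum_\xi\br\xi^{2s}\norm{\hat f(\xi,\cdot)}_{L^\infty}^2,
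\end{equation}
which hold because the supremum of a sum is at most the sum of the suprema.

\begin{lem}\label{lem:heat}
Let $f_0\in\mathring H^s$ and $g\in L^2([0,\infty);\mathring H^{s-1/2})$. The problem $\p_tf+L_\gamma f=g$, $f(0)=f_0$, has exactly one solution in $Y^s$, and
\begin{equation}\label{maxreg}
\norm{f}_{Y^s}\ls\norm{f_0}_{H^s}+\norm{g}_{L^2H^{s-1/2}} .
\end{equation}
Moreover, $f\in C([0,\infty);H^s)$, the function $\norm{f}_{H^s}^2$ is absolutely continuous, and for almost every $t$
\begin{equation}\label{energy}
\frac d{dt}\norm{f}_{H^s}^2+4c_0\norm{f}_{H^{s+1/2}}^2\le\frac1{4c_0}\norm{g}_{H^{s-1/2}}^2 .
\end{equation}
\end{lem}

\begin{proof}
For each $\xi\ne0$, the equation $\p_t\hat f+(m-i\gamma\xi_1)\hat f=\hat g$ and the initial value determine $\hat f(\xi,\cdot)$. Since $m(\xi)\ge|\xi|\tanh b\ge4c_0\br\xi$,
\[
\p_t|\hat f|^2=-2m|\hat f|^2+2\operatorname{Re}\big(\hat g\,\overline{\hat f}\,\big)\le-4c_0\br\xi|\hat f|^2+\frac{|\hat g|^2}{4c_0\br\xi}.
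\]
Integration in time gives
\[
\sup_t|\hat f|^2+\br\xi\int_0^\infty|\hat f|^2\,dt\ls|\hat f_0|^2+\br\xi^{-1}\int_0^\infty|\hat g|^2\,dt .
\]
We multiply by $\br\xi^{2s}$ and sum. By \eqref{CLest} this proves \eqref{maxreg}, and continuity in $H^s$ follows by dominated convergence. The series $\sum\br\xi^{2s}\p_t|\hat f|^2$ then converges absolutely in $L^1(0,\infty)$. So we may also sum the differential inequality, which gives the absolute continuity and \eqref{energy}.
\end{proof}

\subsection{Proof of the stability theorem}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Since $G(\eta)$ annihilates constants, we may assume that $\varphi_0$ has mean zero. Then $\norm{\varphi_0}_{H^{s+1/2}}\ls\ep_*$. By \eqref{split} and Proposition \ref{prop:DN}, the steady form of \eqref{dyn} is \eqref{scalar} with $\df=(\varphi_0,0,0,0)$. Theorem \ref{thm:exist}, with $s-1$ in place of $s$, therefore gives a steady solution with $\norm{\eta_*}_{H^{s+1/2}}\ls\ep_*$. The same theorem with $s-\frac32$ in place of $s$ gives uniqueness in a fixed ball $\norm{\eta}_{H^s}<r_*$, which contains $\eta_*$ when $\ep_*$ is small. This proves (1).

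Let $\nu>0$ be small, and decrease $\ep_*$ so that $\eta_*$ and $\varphi_0$ have $H^{s+1/2}$ norm at most $\nu$. For $f=\eta-\eta_*$ and $f_0=\eta_0-\eta_*$, Proposition \ref{prop:DN} turns \eqref{dyn} into
\begin{equation}\label{feq}
\p_tf+L_\gamma f=\cG(f):=\cR(\eta_*)-\cR(\eta_*+f),\qquad f(0)=f_0 .
\end{equation}
Let $f_1,f_2$ lie in the closed ball of radius $\nu$ in $Y^s$. By \eqref{CLest}, $\norm{f_j(t)}_{H^s}\ls\nu$ for almost every $t$. For almost every $t$ we may thus apply Proposition \ref{prop:tame}, with $\alpha$ a fixed multiple of $\nu$ and $\beta=\nu+\norm{f_1(t)}_{H^{s+1/2}}+\norm{f_2(t)}_{H^{s+1/2}}$. We obtain
\begin{equation}\label{Gest}
\begin{aligned}
\norm{\cG(f_1)-\cG(f_2)}_{H^{s-1/2}}&\ls\nu\norm{f_1-f_2}_{H^{s+1/2}}\\
&\quad+\big(\norm{f_1}_{H^{s+1/2}}+\norm{f_2}_{H^{s+1/2}}\big)\norm{f_1-f_2}_{H^s}.
\end{aligned}
\end{equation}
Taking the $L^2$ norm in time gives $\norm{\cG(f_1)-\cG(f_2)}_{L^2H^{s-1/2}}\ls\nu\norm{f_1-f_2}_{Y^s}$.

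Recall that $\cG(0)=0$ and that $\cG(f)$ has mean zero. Let $\Phi(f)$ be the solution in Lemma \ref{lem:heat} with data $f_0$ and $g=\cG(f)$. By \eqref{maxreg}, we can choose $\nu$ so that $\Phi$ has Lipschitz constant at most $\frac12$ on the closed ball. We then choose $\delta_*$ so that $\norm{\Phi(0)}_{Y^s}\le\nu/4$. Now $\Phi$ is a contraction of the closed ball into its interior. Hence \eqref{feq} has exactly one solution $f\in B_{Y^s}(0,\nu)$, and $f\in C([0,\infty);H^s)$.

Finally, \eqref{Gest} with $f_1=f$ and $f_2=0$ gives $\norm{\cG(f)}_{H^{s-1/2}}\ls\nu\norm{f}_{H^{s+1/2}}$ for almost every $t$. If $\nu$ was chosen small enough, \eqref{energy} therefore implies
\[
\frac d{dt}\norm{f}_{H^s}^2+2c_0\norm{f}_{H^{s+1/2}}^2\le0 .
\]
Since $\norm{f}_{H^{s+1/2}}\ge\norm{f}_{H^s}$, Gronwall's inequality gives the decay estimate. Integration over $(0,\infty)$ gives the integral estimate. All the choices above depend only on $(s,b,n)$.
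\end{proof}

\appendix

\section{Tools from analysis}

\subsection{Standard facts on Sobolev spaces}\label{app:sob}

We use the following facts; see \cite{BL,LM,Stein}. There is an extension operator that is bounded from $H^\tau(\Omega)$ to $H^\tau(\Gamma\times\R)$ for all $\tau\ge0$. The Sobolev spaces on $\Omega$, $\Gamma$ and $\Gamma\times\R$ form interpolation scales, and $\norm{g}_{H^{\tau+1}}\asymp\norm{g}_{L^2}+\norm{\nab g}_{H^\tau}$ for $\tau\ge0$. For $\tau>\frac12$, the traces on $\Sigma$ and $\Sigma_{-b}$ are bounded from $H^\tau(\Omega)$ to $H^{\tau-1/2}(\Gamma)$. For $r>n/2$, the space $H^r(\Omega)$ embeds in the bounded continuous functions on $\overline\Omega$, and on $\Omega$ we have
\begin{align}
\norm{gh}_{H^\tau}&\ls\norm{g}_{H^r}\norm{h}_{H^\tau}+\norm{g}_{H^\tau}\norm{h}_{H^r}&&\text{for }\tau\ge r,\label{prod2}\\
\norm{gh}_{H^\tau}&\ls\norm{g}_{H^r}\norm{h}_{H^\tau}&&\text{for }0\le\tau\le r.\label{prod1}
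\end{align}
After extension, \eqref{prod2} follows from $\br{k+l}^\tau\ls\br k^\tau+\br l^\tau$ and Young's convolution inequality. Then \eqref{prod1} follows by interpolation between $\tau=0$ and $\tau=r$.

In the rest of the appendix $r>n/2$.

\subsection{The anisotropic space and the Poisson extension}

The first lemma is due to Leoni and Tice \cite{LT}. We include its short proof.

\begin{lem}\label{lem:aniso}
Let $\Gamma=\R^d$ and $\sigma=r+\frac12$. Every measurable function $\hat\eta$ with $\hat\eta(-\xi)=\overline{\hat\eta(\xi)}$ for which \eqref{aniso} is finite is the Fourier transform of some $\eta\in\cH^\sigma$, and
\[
\norm{\hat\eta}_{L^1}+\norm{\nab'\eta}_{H^{\sigma-1}}\ls\norm{\eta}_{\cH^\sigma}.
\]
The space $\cH^\sigma$ is complete, its elements vanish at infinity, and $H^\sigma$ is dense in it.
\end{lem}

\begin{proof}
The weight in \eqref{aniso} is at least $|\xi|^2$ on the unit ball, which gives the bound on $\nab'\eta$. By Cauchy-Schwarz, the $L^1$ bound holds once the reciprocal of the weight is integrable. This is so for $|\xi|\ge1$ because $\sigma>d/2$. For $|\xi|<1$, write $\xi=(\xi_1,\xi'')$. Then
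\[
\frac{|\xi|^2}{\xi_1^2+|\xi|^4}\le1+\frac{|\xi''|^2}{\xi_1^2+|\xi''|^4},\qquad \int_\R\frac{|\xi''|^2}{\xi_1^2+|\xi''|^4}\,d\xi_1=\pi\quad(\xi''\ne0),
\]
and the term containing $\xi''$ is absent if $d=1$. So the reciprocal is integrable here too. The Fourier transform thus identifies $\cH^\sigma$ with the Hermitian functions in a weighted $L^2$ space contained in $L^1$. This gives completeness and, by the Riemann-Lebesgue lemma, decay. Density follows by cutting off $\hat\eta$ near the origin.
\end{proof}

\begin{lem}\label{lem:poisson}
The following hold for both choices of $\Gamma$.
\begin{enumerate}
\item The operator $\pf:H^{r+1/2}(\Gamma)\to H^{r+1}(\Omega)$ is bounded. For $h$ in $H^{r+1/2}$ or in $\cH^{r+1/2}$, we have $\norm{\nab\pf h}_{H^r}\ls\norm{\nab'h}_{H^{r-1/2}}$.
\item If $\eta\in\cH^{r+1/2}$, then $\norm{\rho_\eta}_{C^1(\overline\Omega)}\ls\norm{\eta}_{\cH^{r+1/2}}$, and on $\Omega$
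\begin{align}
\norm{g\rho_\eta}_{H^\tau}&\ls\norm{\eta}_{\cH^{r+1/2}}\norm{g}_{H^\tau}&&\text{for }0\le\tau\le r+1,\label{mult0}\\
\norm{g\nab\rho_\eta}_{H^\tau}&\ls\norm{\eta}_{\cH^{r+1/2}}\norm{g}_{H^\tau}&&\text{for }0\le\tau\le r.\label{mult1}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
Since $\int_{-b}^0e^{2x_n|\xi|}\,dx_n\ls\br\xi^{-1}$, Plancherel's theorem gives $\norm{\pf h}_{H^\tau}\ls\norm{h}_{H^{\tau-1/2}}$ for integers $\tau\ge0$. Interpolation extends this to real $\tau\ge0$. As $\nab\pf h=\pf(\nab'h,|D|h)$, item (1) follows.

For (2), split $\eta=\eta_{\mathrm{lo}}+\eta_{\mathrm{hi}}$ into the frequencies $|\xi|<1$ and $|\xi|\ge1$. On the torus $\eta_{\mathrm{lo}}=0$. On $\R^d$, the function $\rho_{\eta_{\mathrm{lo}}}$ and each of its derivatives is bounded by a multiple of $\norm{\hat\eta}_{L^1}\ls\norm{\eta}_{\cH^{r+1/2}}$. Its contribution is therefore controlled by the Leibniz rule and interpolation. By (1), $\norm{\rho_{\eta_{\mathrm{hi}}}}_{H^{r+1}}\ls\norm{\eta}_{\cH^{r+1/2}}$. For this part we use the Sobolev embedding and \eqref{prod1}, with the indices $r+1$ and $r$.
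\end{proof}

\subsection{Composition}

The last lemma is a variant of the classical results on composition in Sobolev spaces; compare \cite{IKT} and \cite[Appendix A.3]{NT}. The proof is the usual one by the chain rule and density. It is short because $\ff_\eta$ is affine in $\eta$ and the domain $\Omega$ is fixed.

\begin{lem}\label{lem:comp}
Let $0\le\tau\le r+1$. Let $\cO\subset\cH^{r+1/2}$ be an open ball about $0$, of radius at most one, on which $|\nab\rho_\eta|\le\frac12$. Then the map $(f,\eta)\mapsto C_\eta f:=f\circ\ff_\eta$ is $C^1$ from $H^{\tau+1}(\Gamma\times\R)\times\cO$ to $H^\tau(\Omega)$.
\end{lem}

\begin{proof}
\emph{Step 1: boundedness.} We claim that, uniformly for $\eta\in\cO$,
\begin{equation}\label{Cbound}
\norm{C_\eta f}_{H^\tau(\Omega)}\ls\norm{f}_{H^\tau(\Gamma\times\R)}\qquad\text{for }0\le\tau\le r+1 .
\end{equation}
For $\tau=0$ this is a change of variables, since $\jf\ge\frac12$. The identity
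\[
\nab C_\eta f=C_\eta\nab f+(C_\eta\p_nf)\nab\rho_\eta
\]
and \eqref{mult1} carry the bound from any $\tau\in[0,r]$ to $\tau+1$. So it holds for $\tau=1$, then for $\tau\in[0,1]$ by interpolation, and then in the whole range by iteration.

\emph{Step 2: continuity.} For $f\in C_c^\infty(\Gamma\times\R)$ and $\eta,\eta+h\in\cO$, we have pointwise
\begin{equation}\label{ftc}
C_{\eta+h}f-C_\eta f=\rho_h\int_0^1C_{\eta+th}\p_nf\,dt .
\end{equation}
The integrand is continuous in $L^2$ and bounded in $H^\tau$. It is thus weakly continuous in $H^\tau$, and Minkowski's inequality applies. By \eqref{mult0}, \eqref{Cbound} and density,
\begin{equation}\label{Clip}
\norm{C_{\eta+h}-C_\eta}_{\cL(H^{\tau+1};H^\tau)}\ls\norm{h}_{\cH^{r+1/2}} .
\end{equation}
Since $H^{\tau+1}$ is dense in $H^\tau$, the bounds \eqref{Cbound} and \eqref{Clip} show that $(f,\eta)\mapsto C_\eta f$ is continuous from $H^\tau\times\cO$ to $H^\tau$.

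\emph{Step 3: differentiability.} By density, \eqref{ftc} holds for every $f\in H^{\tau+1}$, and by Step 2 its integrand is continuous in $H^\tau$. Hence
\[
\norm{C_{\eta+h}f-C_\eta f-\rho_hC_\eta\p_nf}_{H^\tau}\ls\norm{h}_{\cH^{r+1/2}}\sup_{0\le t\le1}\norm{(C_{\eta+th}-C_\eta)\p_nf}_{H^\tau},
\]
and the supremum tends to zero with $h$. The partial derivative in $\eta$ is therefore $h\mapsto\rho_hC_\eta\p_nf$. By \eqref{mult0} and Step 2, it depends continuously on $(f,\eta)$ in operator norm. The partial derivative in $f$ is $C_\eta$, which is continuous by \eqref{Clip}. So the map is $C^1$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BL} J. Bergh, J. L\"ofstr\"om. \emph{Interpolation spaces. An introduction.} Springer-Verlag, Berlin-New York, 1976.

\bibitem{BMV} M. Berti, A. Maspero, P. Ventura. On the analyticity of the Dirichlet-Neumann operator and Stokes waves. \emph{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} \textbf{33} (2022), no. 3, 611--650.

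\bibitem{BN} J. Brownfield, H. Q. Nguyen. Slowly traveling gravity waves for Darcy flow: existence and stability of large waves. arXiv:2312.07446.

\bibitem{IKT} H. Inci, T. Kappeler, P. Topalov. On the regularity of the composition of diffeomorphisms. \emph{Mem. Amer. Math. Soc.} \textbf{226} (2013), no. 1062.

\bibitem{LT} G. Leoni, I. Tice. Traveling wave solutions to the free boundary incompressible Navier-Stokes equations. \emph{Comm. Pure Appl. Math.}, doi:10.1002/cpa.22084; arXiv:1912.10091.

\bibitem{LM} J.-L. Lions, E. Magenes. \emph{Non-homogeneous boundary value problems and applications. Vol. I.} Springer-Verlag, New York-Heidelberg, 1972.

\bibitem{Milton} G. W. Milton. \emph{The theory of composites.} Cambridge University Press, Cambridge, 2002.

\bibitem{N} H. Q. Nguyen. Large traveling capillary-gravity waves for Darcy flow. arXiv:2311.01299.

\bibitem{NS} H. Q. Nguyen, N. Stevenson. On large periodic traveling surface waves in porous media. arXiv:2601.11800.

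\bibitem{NT} H. Q. Nguyen, I. Tice. Traveling wave solutions to the one-phase Muskat problem: existence and stability. \emph{Arch. Ration. Mech. Anal.} \textbf{248} (2024), no. 1, Paper No. 5. Section and theorem numbers refer to arXiv:2211.06286.

\bibitem{NR} D. P. Nicholls, F. Reitich. A new approach to analyticity of Dirichlet-Neumann operators. \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{131} (2001), no. 6, 1411--1433.

\bibitem{Stein} E. M. Stein. \emph{Singular integrals and differentiability properties of functions.} Princeton University Press, Princeton, NJ, 1970.

\end{thebibliography}

\end{document}
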